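\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RT}{\mathsf{RetainTree}}

\title{The Exact Cost of a Large Domain for Private Quantiles\\ and Range Counts, Offline and in a Stream}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under pure differential privacy, the rank error of quantile estimates must grow with the logarithm of the domain size $b$. For a static dataset this cost is known to be additive. For data that arrive over $T$ steps, with an answer required at each step, previous methods multiply it by further logarithmic factors.
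We give an $\eps$-differentially private mechanism that releases all quantiles at all times with rank error $(1+\gamma)\frac{\ln b}{2\eps}+O_\gamma\big(\frac{\log^{7/2}T}{\eps}\big)$, for any $\gamma>0$. The leading term, including its constant, is already necessary for one median of a static dataset.
More generally, we determine the leading term for every workload of axis-parallel range queries on $[b]^d$, in fixed dimension $d$ and for large $b$. It equals $\Gamma\frac{\ln b}{2\eps}$, where $\Gamma$ is the value of an explicit convex program, and it is the same for a single release and for continual release. For example, $\Gamma=d^2$ for multivariate distribution functions and $\Gamma=2d^2$ for orthogonal range counting.
The mechanism grows a search tree in which a record never moves after it arrives. The lower bound combines a peeling argument with the polynomial method.
\end{abstract}

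\section{Introduction}

Quantiles are often tracked while data are still arriving. We study this task under pure differential privacy. A stream of $T$ records from $[b]=\{1,\dots,b\}$ is read one record at a time. After every step the mechanism must estimate every quantile of the records seen so far, and its whole output sequence must be $\eps$-differentially private. Error is measured in rank.

There are two sources of error. Locating points in the domain costs $\Omega(\log(b)/\eps)$, and releasing many counts costs a power of the logarithm of their number. Imola, Boninsegna, Keller, Aamand, Roy Chowdhury and Pagh~\cite{IBK} showed that, for $m$ well-spaced quantiles of a static dataset, these costs add: the error is $O((\log b+\log^2m)/\eps)$. In a stream, the standard reduction runs a static mechanism on each dyadic interval of time. Every record then lies in about $\log T$ intervals, and every answer sums about $\log T$ estimates, so the domain term becomes $\log(b)\log^2(T)/\eps$.

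We ask what the domain really costs, and whether it costs more in a stream. Our contributions are as follows.
\begin{itemize}[leftmargin=2em]
\item We release all quantiles at all times with error $O((\log b+\log^{7/2}T)/\eps)$, with no assumption on their spacing. The coefficient of $\ln(b)/\eps$ can be taken arbitrarily close to $1/2$. No smaller coefficient is possible, even for one static median (Corollary~\ref{cor:quantiles} and Proposition~\ref{prop:median}).

\item We find the leading term for every workload $\calW$ of range queries on $[b]^d$. Fix $d$, let $T$ be large compared with $\ln(b)/\eps$, and let $\log^{(3d+4)/2}T=o(\log b)$. Then the optimal error is
\[
(1+o(1))\,\Gamma(\calW)\,\frac{\ln b}{2\eps},
\]
where $\Gamma(\calW)$ is defined in~\eqref{eq:gamma}. The upper bound holds under continual release and the lower bound holds for a single release (Corollary~\ref{cor:boxes} and Theorem~\ref{thm:lower}). Thus, to first order, streaming is free.

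\item On a countable ordered domain such as $\mathbb{Q}$, the error has to depend on the query point. We show that Kraft's inequality characterizes the achievable error profiles, again to first order (Corollary~\ref{cor:kraft} and Proposition~\ref{prop:kraft}).
\end{itemize}

\subsection{Relation to Past Work}

Several quantiles of a static dataset were studied by Gillenwater, Joseph and Kulesza~\cite{GJK}, by Kaplan, Schnapp and Stemmer~\cite{KSS}, and in~\cite{IBK}. Dwork, Naor, Reingold and Rothblum~\cite{DNRR} obtained error $O((\log b+\log^2n)/\eps)$ for all intervals on $n$ records, and gave a version for rectangles. They first build a private partition of the domain and then count on its cells. We follow that outline. Their partition is built by sweeping across a dataset that is known in full, whereas ours has to be built as the records arrive. These works do not determine leading constants. Public priors for quantile estimation were studied by Khodak, Amin, Dick and Vassilvitskii~\cite{KADV}. Under approximate privacy, the static dependence on $b$ falls to about $\log^*b$~\cite{BNSV,CLNSS}. We consider only pure privacy.

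Continual release was introduced by Dwork, Naor, Pitassi and Rothblum~\cite{DNPR} and by Chan, Shi and Song~\cite{CSS}. Their tree mechanism, applied to both time and the domain, has error that is a product of powers of $\log T$ and $\log b$. Continual quantiles in small space, with an error term proportional to the stream length, appear in~\cite{ABC,KS}. We know of no earlier continual mechanism whose error is $O(\log b)/\eps$ plus a term independent of $b$. Some dependence on $T$ is unavoidable, since Bairaktari, Dahl and Larsen~\cite{BDL} and Harrison and Leeman~\cite{HL} proved that even a single counter needs error $\Omega(\log^2(T)/\eps)$.

\paragraph{Our Approach.}
We refine a partition of each axis as a tree. A record is charged to the leaf into which it arrives, and it stays at that node when the node later splits. Keeping records at internal nodes is the idea behind digital search trees~\cite{CE} and the q-digest~\cite{SBAS}. Here it means that a record takes part in only one splitting decision per axis, so the privacy budget need not be divided among the levels of the tree. PrivTree~\cite{ZXX} avoids this division for static data by a different device, a depth-dependent bias. Our splitting rule is a version of the sparse vector technique for monotone queries~\cite{DNRRV,LSL}.

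The one-dimensional lower bounds are standard packing arguments~\cite{HT}. In higher dimension, we must also rule out mechanisms that favor different axes for different parts of the data. We hide many blocks of records and apply group privacy to one block at a time. Stemmer and Tsfadia~\cite{ST} use a related erase-one-part argument for private learning. This yields a set of indistinguishable datasets that resembles the pseudo-cubes of Daniely and Shalev-Shwartz~\cite{DS}. We extract two distant datasets from it by a dimension count, modeled on Smolensky's proof of Sauer's lemma~\cite{Smo} and on the pseudo-dimension bound of Haussler and Long~\cite{HauL}.

\paragraph{Limitations.}
The term that depends on $T$ is not shown to be optimal. For quantiles it is $\log^{7/2}T$, against the $\log^2T$ known for counting. Our bounds are therefore sharp only when $\log b$ exceeds a fixed power of $\log T$, as for long strings, and we gain nothing over the tree mechanism when $b$ is polynomial in $T$. For a few quantiles of a static dataset, the $\log^2m$ term of~\cite{IBK} can be smaller than our second term. The mechanism runs in polynomial time for fixed $d$ and $\gamma$, but the degree is large. We make no claim of practicality and report no experiments.

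\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
\textbf{Queries} & \textbf{Optimal leading term} & \textbf{Additional error, times $\eps$}\\
\midrule
All quantiles, or only the median & $\ln(b)/(2\eps)$ & $\log^{7/2}T$\\
Intervals & $\ln(b)/\eps$ & $\log^{7/2}T$\\
All $k$-way marginal CDFs on $[b]^d$ & $kd\ln(b)/(2\eps)$ & $\log^{(3d+4)/2}T$\\
All boxes in $[b]^d$ & $d^2\ln(b)/\eps$ & $\log^{(3d+4)/2}T$\\
\bottomrule
\end{tabular}
\caption{Each leading term is attained under continual release within a factor $1+\gamma$, and is necessary for a single release within a factor $1-\gamma$. The last column omits factors that depend on $d$ and $\gamma$.}
\end{table}

\section{Background}

Let $\calX$ be a countable totally ordered set, and let $\pi$ be a public probability distribution of full support on $\calX$. The main case is $\calX=[b]$ with $\pi$ uniform. A \emph{stream} is a sequence $X=(x_1,\dots,x_T)$, fixed in advance, with $x_t\in\calX^d\cup\{\bot\}$. The symbol $\bot$ means that no record arrives. We assume $T\ge2$ and $0<\eps\le1$ throughout.

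\paragraph{Queries.}
A \emph{side} is a pair $(j,o)\in[d]\times\{+1,-1\}$, and a \emph{pattern} is a set $J$ of sides. Given a threshold $y_{j,o}\in\calX$ for each side in $J$, we obtain the \emph{box}
\[
R=\{x\in\calX^d:\ x_j\le y_{j,+1}\text{ for all }(j,+1)\in J,\quad x_j>y_{j,-1}\text{ for all }(j,-1)\in J\}.
\]
Let $f_t(R)$ count the records among $x_1,\dots,x_t$ that lie in $R$. A \emph{workload} $\calW$ is a family of patterns, and asks for $f_t(R)$ on all boxes with those patterns. We assume that every axis occurs in some pattern. Define
\begin{equation}\label{eq:gamma}
\Gamma(\calW)=\min_{\alpha}\ \max_{J\in\calW}\ \sum_{(j,o)\in J}\frac1{\alpha_j},
\end{equation}
where $\alpha$ ranges over positive vectors with $\sum_j\alpha_j=1$. The uniform vector gives $\Gamma\le2d^2$, so a minimizer has $\alpha_j\ge1/(2d^2)$ for every $j$. If $\calW$ is invariant under permuting the axes, convexity shows that the uniform vector is a minimizer. This gives the values in the table.

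For $d=1$, write $F_t(y)$ for the number of records at most $y$ at time $t$, and $n_t$ for the total number of records. On $[b]$, put $F_t(0)=0$. The \emph{rank error} of an estimate $z\in[b]$ of the $q$-quantile is the distance from $qn_t$ to the interval $[F_t(z-1),F_t(z)]$.

\paragraph{Differential Privacy.}
Two streams that differ in exactly one position are \emph{add/remove adjacent} if one of them has $\bot$ there, and \emph{substitute adjacent} otherwise.

\begin{definition}
A mechanism $\calM$ is $\eps$-differentially private under an adjacency relation if $\Pr[\calM(X)\in S]\le e^\eps\Pr[\calM(X')\in S]$ for all adjacent $X,X'$ and all events $S$.
\end{definition}

A \emph{continual} mechanism answers after each step $t$ using only $x_1,\dots,x_t$. Its output is the whole sequence of answers. A \emph{one-shot} mechanism sees all of $X$ and answers only at time $T$. Our mechanism is private under both adjacency relations at once.

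\section{Proposed Algorithm: $\RT$}

\subsection{Technical Overview}

Consider one axis. We map the domain into $[0,1)$ and maintain a partition of $[0,1)$ into the leaves of a $B$-ary tree. Each record is rounded down to the left endpoint of the leaf that contains it on arrival. A leaf splits into $B$ equal children once it has received enough records. The children start empty, and rounded values are never revised.

The partition and the rounded values need the following two properties.
\begin{itemize}[leftmargin=2em]
\item There must be few leaves, so that the rounded records can be counted with error independent of $b$.
\item For each threshold $y$, few records may be rounded across $y$.
\end{itemize}

For the first property, it suffices that no empty leaf splits. There are then at most $T$ splits and $TB$ leaves. Privacy forces an empty leaf to have some chance of splitting, but this chance is negligible if the splitting threshold is slightly above $\ln(B)/\eps$. When $B$ is a large power of $T$, the union bound over time changes this threshold only by a factor close to one.

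For the second property, a record rounded across $y$ must be held by a node on the path to $y$. About $\log_Bb$ nodes on this path matter, and each holds about $\ln(B)/\eps$ records. The total is about $\ln(b)/\eps$. Rounding errs in only one direction, so centering the estimate halves the error.

In $d$ dimensions, axis $j$ receives a fraction $\alpha_j$ of the budget. Each side of a box then contributes its own rounding error. This is the origin of~\eqref{eq:gamma}.

\subsection{Implementation Details}

The inputs are $\gamma\in(0,1]$, a failure probability $\beta\in(0,1/2]$, and a positive vector $\alpha$ summing to one. Set
\begin{gather*}
\eta=\gamma/8,\qquad L=\ln(3dT^2/\beta),\qquad B=\lceil e^{L/\eta^2}\rceil,\qquad M=TB,\\
g=\lfloor\log_2T\rfloor+1,\qquad h=\lceil\log_2M\rceil+1,\qquad \lambda=\frac{2gh^d}{\eta\eps},
\end{gather*}
and, for each axis $j$,
\[
\eps_j^+=(1-2\eta)\alpha_j\eps,\qquad \eps_j^-=\eta\alpha_j\eps,\qquad
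\theta_j=\Big\lceil\frac{\ln B+L}{\eps_j^+}\Big\rceil,\qquad \kappa_j=\theta_j+\frac{L}{\eps_j^-}.
\]
As in alphabetic coding~\cite{GM}, we embed the domain by $\Phi(x)=\pi(\{z:z<x\})\in[0,1)$. Then
\begin{equation}\label{eq:gap}
x>y\quad\Longrightarrow\quad\Phi(x)\ge\Phi(y)+\pi(y).
\end{equation}

Each axis has its own tree, whose root is $[0,1)$. A node at depth $i$ is a half-open interval of length $B^{-i}$. A node $u$ on axis $j$ has a \emph{load} $c_u$, initially zero. It also has an independent secret offset $\rho_u\in\{0,1,\dots\}$ with $\Pr[\rho_u\ge r]=e^{-\eps_j^-r}$ for integers $r\ge0$. A \emph{dyadic range} is a set of the form $\{i2^\ell+1,\dots,(i+1)2^\ell\}$.

\begin{algorithm}[h]
\caption{$\RT$}\label{alg:main}
\begin{algorithmic}[1]
\For{$t=1,\dots,T$}
  \For{each axis $j$}
    \If{$x_t\ne\bot$}
      \State Let $u$ be the leaf containing $\Phi(x_{t,j})$
      \State $c_u\gets c_u+1$ and $\tilde x_{t,j}\gets$ the left endpoint of $u$
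    \EndIf
    \For{each node $u$ that was a leaf at the start of step $t$, from left to right}
      \If{this tree has had fewer than $T$ splits}
        \State \emph{Test} $u$: split it with probability $\min\{1,e^{\eps_j^+(c_u-\rho_u-\theta_j)}\}$
      \EndIf
    \EndFor
  \EndFor
  \State Publish the trees, and index the leaves of each one from left to right by $1,2,\dots$
  \For{each dyadic range $I\subseteq[T]$ that ends at $t$}
    \For{each product $C$ of $d$ dyadic ranges in $[2^{h-1}]$}
      \State Publish $\#\{t'\in I:\ x_{t'}\ne\bot,\ \tilde x_{t'}\text{ has its index vector in }C\}+\mathsf{Lap}(\lambda)$
    \EndFor
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

Each tree has at most $M$ leaves. A left endpoint of a leaf remains a left endpoint of a leaf at all later times. Hence each coordinate of $\tilde x_{t'}$ has a well-defined index at every time $t\ge t'$, namely the index of the leaf that begins there.

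\paragraph{Answering a query.}
Given a box $R$ with pattern $J$, let $\tilde R\subseteq[0,1)^d$ be the box obtained by replacing every threshold $y$ by $\Phi(y)$. Split $[t]$ canonically into at most $g$ dyadic ranges. For each of them, $\tilde R$ corresponds to a product of intervals of indices, which splits canonically into at most $(2h)^d$ products of dyadic ranges. Let $N_t(R)$ be the sum of the corresponding published counts. The answer is
\begin{equation}\label{eq:answer}
\hat f_t(R)=N_t(R)-\frac12\sum_{(j,o)\in J}o\,\Theta_j(y_{j,o}),
\qquad\text{where}\quad \Theta_j(y)=\kappa_j\Big\lceil\log_B\frac1{\pi(y)}\Big\rceil .
\end{equation}
For $\calX=[b]$ and fixed $d$ and $\gamma$, the number of arithmetic operations and noise samples is polynomial in $T/\beta$ and $\log b$.

\section{Privacy Analysis}\label{sec:privacy}

\paragraph{Technical Challenge.}
One extra record may make a node split early. Later records then land in different nodes, and the change can spread down the tree. A second issue is the constant. We want almost all of the budget to go into the parameter $\eps_j^+$, which determines the threshold, even though a substitution is both a removal and an addition.

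\paragraph{Key Idea.}
We compare the probabilities of one fixed history of the tree. Given that history, an extra record changes the load of exactly one node. Adding a record costs $\eps_j^+$. Removing one can be compensated by increasing the secret offset, and this costs only the much smaller $\eps_j^-$.

\begin{lemma}\label{lem:tree}
Let $X'$ be obtained from $X$ by replacing one $\bot$ with a record. For every sequence $\omega$ of test outcomes on axis $j$,
\[
e^{-\eps_j^-}\Pr[\omega\mid X]\ \le\ \Pr[\omega\mid X']\ \le\ e^{\eps_j^+}\Pr[\omega\mid X].
\]
\end{lemma}

\begin{theorem}\label{thm:privacy}
$\RT$ is $\eps$-differentially private under both add/remove and substitute adjacency.
\end{theorem}

Both proofs are in Appendix~\ref{app:privacy}.

\section{Utility Analysis}\label{sec:utility}

We first state a bound for arbitrary $\pi$ and $\alpha$, and then specialize it. The proofs are in Appendix~\ref{app:utility}.

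\begin{theorem}\label{thm:utility}
For every stream, with probability at least $1-\beta$, the following holds for all times $t$ and all boxes $R$ simultaneously. If $R$ has pattern $J$, then
\[
|\hat f_t(R)-f_t(R)|\ \le\ \frac{1+\gamma}{2\eps}\sum_{(j,o)\in J}\frac{\ln(1/\pi(y_{j,o}))+\ln B}{\alpha_j}\ +\ \Delta,
\qquad
\Delta=O_d\Big(\frac{\log^{(3d+4)/2}(T/\beta)}{\gamma^{3d+2}\,\eps}\Big).
\]
\end{theorem}

\subsection{Range Queries and Quantiles on a Grid}

Take $\pi$ uniform and let $\alpha$ be a minimizer in~\eqref{eq:gamma}. Since $\ln B=O(L/\gamma^2)$ and $\Gamma\le 2d^2$, the terms involving $\ln B$ are absorbed by the bound on $\Delta$.

\begin{corollary}\label{cor:boxes}
For every workload $\calW$ on $[b]^d$, there is an $\eps$-differentially private continual mechanism that, with probability at least $1-\beta$, answers all queries of $\calW$ at all times with error at most
\[
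(1+\gamma)\,\Gamma(\calW)\,\frac{\ln b}{2\eps}+O_d\Big(\frac{\log^{(3d+4)/2}(T/\beta)}{\gamma^{3d+2}\,\eps}\Big).
\]
\end{corollary}

\begin{corollary}\label{cor:quantiles}
There is an $\eps$-differentially private continual mechanism on $[b]$ that, with probability at least $1-\beta$, estimates every quantile at every time with rank error at most
\[
(1+\gamma)\frac{\ln b}{2\eps}+O\Big(\frac{\log^{7/2}(T/\beta)}{\gamma^{5}\,\eps}\Big).
\]
\end{corollary}

For a single release, one can use $[T]$ as the only range of time and set $g=1$. The same proofs then lower the exponent $(3d+4)/2$ to $(3d+1)/2$, which equals $2$ for quantiles.

\subsection{Unbounded Domains}

Let $d=1$, and let $E:\calX\to[0,\infty)$ be a desired error profile. Choosing $\pi(y)$ proportional to $e^{-2\eps E(y)}$ in Theorem~\ref{thm:utility} gives the following.

\begin{corollary}\label{cor:kraft}
Suppose that $\sum_{y\in\calX}e^{-2\eps E(y)}\le K$, where $K\ge1$. There is an $\eps$-differentially private continual mechanism that, with probability at least $1-\beta$, estimates $F_t(y)$ for all $t$ and $y$ with error at most
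\[
(1+\gamma)E(y)+\frac{\ln K}{\eps}+O\Big(\frac{\log^{7/2}(T/\beta)}{\gamma^5\,\eps}\Big).
\]
\end{corollary}

For example, on $\mathbb{Q}$ the leading term at a reduced fraction $u/v$ can be made $(1+\gamma)\ln((|u|+1)v)/(2\eps)$. It depends on the length of the query and not on the lengths of the records.

\section{Lower Bounds}\label{sec:lower}

All results in this section hold for one-shot mechanisms, and so also for continual ones. Their proofs are in Appendix~\ref{app:lower}. The first two follow from packing.

\begin{proposition}\label{prop:median}
Let $b\ge3$. Suppose a mechanism is $\eps$-differentially private under either adjacency relation and, on every input, estimates the median with rank error at most $E$ with probability at least $1/2$. Then
\[
E\ge\min\Big\{\frac T2,\ \frac{\ln((b-2)/2)}{2\eps}\Big\}-1 .
\]
\end{proposition}

\begin{proposition}\label{prop:kraft}
Suppose a mechanism is $\eps$-differentially private under add/remove adjacency and, on every input, with probability at least $1/2$ estimates $F_T(y)$ within $E(y)$ for all $y\in\calX$. Then $\sum_{y:\,2E(y)<T}e^{-2\eps E(y)}\le2e^{\eps}$.
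\end{proposition}

Our main lower bound matches Corollary~\ref{cor:boxes} for every workload.

\begin{theorem}\label{thm:lower}
For all $d$ and $\gamma\in(0,1)$ there is a constant $C$ with the following property. Let $b\ge C$ and $T\ge C\ln(b)/\eps$, and let $\calW$ be a workload on $[b]^d$. Suppose a mechanism is $\eps$-differentially private under either adjacency relation and, on every input, with probability at least $1/2$ answers all queries of $\calW$ within $E$. Then
\[
E\ \ge\ (1-\gamma)\,\Gamma(\calW)\,\frac{\ln b}{2\eps}.
\]
\end{theorem}

\paragraph{Technical Challenge.}
Our algorithm divides its budget among the axes once, and uses the same division everywhere. A general mechanism can choose different divisions in different regions, and can adapt them to the data. Moreover, errors at different sides of a box add up only if they occur in the same output and have the same sign.

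\paragraph{Key Idea.}
We use \emph{blocks} of slightly fewer than $m\ln(b)/\eps$ records. Each block hides $m$ numbers from a range of size comparable to $b$, so it is too small to reveal all of them. A number is hidden as the common coordinate of a \emph{slab} of the block's records on one axis. At every position of a coarse grid, we place blocks that distribute their $m$ numbers among the axes in all possible ways. Whichever division the mechanism prefers at that position, some block defeats it.

Two lemmas make this precise. Suppose there are $N$ blocks, and describe the hidden numbers by $Y\in([a]^m)^N$. A \emph{fiber} of a block $D$ is a set of all $Y$ that take specified values outside $D$. Call a nonempty set $\calA\subseteq([a]^m)^N$ \emph{thick} if every fiber of every block is either disjoint from $\calA$ or contains at least $2N$ of its elements.

\begin{lemma}\label{lem:peel}
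For each $Y$, let $P_Y$ be a distribution on subsets $A\subseteq([a]^m)^N$ with $P_Y(Y\in A)\ge1/2$. Suppose that for each fiber of each block there is a distribution $\nu$ such that $P_Y(A)\le\frac{a^m}{8N^2}\,\nu(A)$ for all $Y$ in that fiber and all $A$. Then some $A$ in the support of some $P_Y$ contains a thick set.
\end{lemma}

\begin{lemma}\label{lem:poly}
Let $\calA$ be thick. There are $Y^-,Y^+\in\calA$ and a set $U$ of coordinates that meets every block, such that $Y^-_\sigma<Y^+_\sigma$ for all $\sigma\in U$.
\end{lemma}

The first lemma gives one output that is accurate for a thick set of datasets. The second gives two of these datasets that differ in a prescribed direction in every block. Averaging over the coarse grid then produces a box on which their counts are far apart.

\section{Conclusion}

For range queries in fixed dimension, we have determined the leading term that a large domain contributes under pure differential privacy. It is given by~\eqref{eq:gamma}, and continual release does not increase it. We leave open the exact order of the remaining term, which depends on the stream length. It would also be useful to know whether the domain cost stays additive under continual release with concentrated or approximate privacy. In those settings the static cost is smaller than $\log b$, and retaining records at every level of a tree is too expensive.

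\appendix

\section{Details on Laplace Noise}

We use the following standard bound; see~\cite{CSS}.

\begin{lemma}\label{lem:laplace}
If $Z$ is a sum of at most $r$ independent $\mathsf{Lap}(\lambda)$ variables and $\Lambda>0$, then
\[
\Pr\Big[|Z|>\lambda\sqrt{8\Lambda\max\{r,\Lambda\}}\Big]\le2e^{-\Lambda}.
\]
\end{lemma}
\begin{proof}
Put $v=\lambda\sqrt{\max\{r,\Lambda\}}$ and $s=\sqrt{\Lambda/2}/v$. Then $s^2\lambda^2\le1/2$, so $\E e^{sZ}\le(1-s^2\lambda^2)^{-r}\le e^{2s^2v^2}=e^{\Lambda}$. Since $s\cdot v\sqrt{8\Lambda}=2\Lambda$, Markov's inequality and symmetry give the claim.
\end{proof}

\section{Omitted Proofs From Section~\ref{sec:privacy}}\label{app:privacy}

\subsection{Proof of Lemma~\ref{lem:tree}}

Fix $\omega$. It determines the tree at each time and which tests are executed. Together with the stream, it also determines the load $c_u(t)$ of each node $u$ when the tests of step $t$ are run. Write $p(z)=\min\{1,e^{\eps_j^+(z-\theta_j)}\}$. This function is nondecreasing and satisfies $p(z+1)\le e^{\eps_j^+}p(z)$.

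The offsets are independent, so $\Pr[\omega\mid X]=\prod_u\E\,\ell_u(\rho_u)$, where
\[
\ell_u(\rho)=\prod_{t:\ u\text{ is tested and does not split}}\big(1-p(c_u(t)-\rho)\big)\ \prod_{t:\ u\text{ splits}}p(c_u(t)-\rho).
\]
The second product has at most one factor. Define $c'_u$ and $\ell'_u$ in the same way for $X'$.

Let $t_0$ be the position of the extra record. Let $u$ be the leaf that contains it at the start of step $t_0$, according to $\omega$. All other records are assigned to the same nodes for the two streams. Hence only the factor of $u$ changes, and $c'_u(t)=c_u(t)+\mathbf 1[t\ge t_0]$. If $u$ splits, it does so at a time $t\ge t_0$.

Passing from $c_u$ to $c'_u$ cannot increase a factor in the first product, and it increases the second product by a factor of at most $e^{\eps_j^+}$. Thus $\ell'_u(\rho)\le e^{\eps_j^+}\ell_u(\rho)$, which proves the upper bound.

For the lower bound, note that $c'_u(t)-(\rho+1)\le c_u(t)-\rho$ for all $t$, with equality when $t\ge t_0$. Therefore $\ell'_u(\rho+1)\ge\ell_u(\rho)$. Since $\Pr[\rho_u=\rho+1]=e^{-\eps_j^-}\Pr[\rho_u=\rho]$, summing over $\rho$ gives $\E\,\ell'_u(\rho_u)\ge e^{-\eps_j^-}\E\,\ell_u(\rho_u)$. \qed

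\subsection{Proof of Theorem~\ref{thm:privacy}}

A substitution is a removal followed by an addition. So under either adjacency relation, Lemma~\ref{lem:tree} shows that the probability of a history on axis $j$ changes by a factor of at most $e^{\eps_j^++\eps_j^-}$. The trees use independent randomness and do not depend on the noisy counts. The probability of their joint history therefore changes by a factor of at most
\[
\exp\Big(\sum_j(\eps_j^++\eps_j^-)\Big)=e^{(1-\eta)\eps}.
\]

Now fix the joint history. Then $\tilde x_t$ is a function of $x_t$ alone, so the two rounded streams differ in at most one position. A rounded record contributes to at most $g$ ranges of time, and to $h^d$ products $C$ for each of them. The two vectors of exact counts thus differ by at most $2gh^d$ in $\ell_1$ norm. By the choice of $\lambda$, the conditional densities of the published counts differ by a factor of at most $e^{\eta\eps}$. Multiplying the two factors proves the theorem, since all answers are computed from the trees and the counts. \qed

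\section{Omitted Proofs From Section~\ref{sec:utility}}\label{app:utility}

\subsection{Proof of Theorem~\ref{thm:utility}}

\paragraph{Loads.}
At most $TM=T^2B$ tests are run on axis $j$. Whatever has happened before, a test of a node with load zero succeeds with probability at most $e^{-\eps_j^+\theta_j}\le e^{-L}/B$. Thus, except with probability $dT^2e^{-L}=\beta/3$, no node of load zero splits on any axis.

The depth of a tree grows by at most one per step. A node with positive load therefore has depth less than $T$, and contains $\Phi(x_{t,j})$ for some $t$. Such nodes belong to a fixed set of at most $T^2$ intervals per axis. Each has $\rho_u>L/\eps_j^-$ with probability at most $e^{-L}$. Thus, except with probability $\beta/3$, all of them have $\rho_u\le L/\eps_j^-$.

Assume that neither exception occurs. Suppose that the load of a leaf $u$ reaches $\theta_j+\rho_u\ge1$ at step $t$. Every node that has already split holds a record, and $u$ holds a different one. So fewer than $T$ splits have occurred, and $u$ is tested at step $t$. This test succeeds with probability one, after which the load of $u$ never changes. Hence every node on axis $j$ has load at most $\kappa_j$.

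We have $L\le\eta^2\ln B$, $1\le L/(\alpha_j\eps)$ and $\eta\le1/8$. It follows that
\begin{equation}\label{eq:kappa}
\kappa_j\le\frac{\ln B+L}{\eps_j^+}+1+\frac L{\eps_j^-}
\le\frac{\ln B}{\alpha_j\eps}\Big(\frac{1+\eta^2}{1-2\eta}+\eta^2+\eta\Big)
\le(1+\gamma)\frac{\ln B}{\alpha_j\eps}.
\end{equation}

\paragraph{Rounding.}
If $x_{t,j}\le y$, then $\tilde x_{t,j}\le\Phi(y)$. Say that record $t$ is \emph{misread at} $(j,y)$ if $x_{t,j}>y$ but $\tilde x_{t,j}\le\Phi(y)$. The node that holds such a record contains both $\Phi(y)$ and $\Phi(x_{t,j})$. By~\eqref{eq:gap}, its length exceeds $\pi(y)$. There are at most $\lceil\log_B(1/\pi(y))\rceil$ nodes of such a length that contain $\Phi(y)$. So at most $\Theta_j(y)$ records are misread at $(j,y)$.

Let $\tilde f_t(R)$ count the rounded records that lie in $\tilde R$ at time $t$. A record counted by $\tilde f_t(R)$ but not by $f_t(R)$ is misread at a side with $o=+1$. A record counted by $f_t(R)$ but not by $\tilde f_t(R)$ is misread at a side with $o=-1$. Therefore
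\[
-\sum_{(j,-1)\in J}\Theta_j(y_{j,-1})\ \le\ \tilde f_t(R)-f_t(R)\ \le\sum_{(j,+1)\in J}\Theta_j(y_{j,+1}).
\]
The correction in~\eqref{eq:answer} subtracts the midpoint of this interval. What remains has absolute value at most $\frac12\sum_{(j,o)\in J}\Theta_j(y_{j,o})$. By~\eqref{eq:kappa}, this is at most the first term in the theorem.

\paragraph{Noise.}
Condition on the histories of the trees. The difference $N_t(R)-\tilde f_t(R)$ is a sum of at most $r=g(2h)^d$ independent $\mathsf{Lap}(\lambda)$ variables. Which variables occur is determined by $t$, by the pattern, and by the leaves at time $t$ that contain the embedded thresholds. This is because all earlier partitions are coarser than those at time $t$. So at most $T(M+1)^{2d}$ different sums occur.

Apply Lemma~\ref{lem:laplace} with $\Lambda=\ln(6T(M+1)^{2d}/\beta)$. Except with probability $\beta/3$, all these sums have absolute value at most $\Delta=\lambda\sqrt{8\Lambda\max\{r,\Lambda\}}$. Finally, $g=O(L)$, $h=O(L/\gamma^2)$ and $\Lambda=O_d(h)$. Hence
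\[
\Delta=O_d\Big(\frac{(gh^d)^{3/2}h^{1/2}}{\gamma\eps}\Big)=O_d\Big(\frac{L^{(3d+4)/2}}{\gamma^{3d+2}\eps}\Big).
\]
The three failure probabilities sum to $\beta$. \qed

\subsection{Proof of Corollary~\ref{cor:quantiles}}

Apply Theorem~\ref{thm:utility} with $d=1$. We obtain estimates $\hat F_t(y)$ with error at most $E=(1+\gamma)\ln(bB)/(2\eps)+\Delta$. The empty pattern gives an estimate $\hat n_t$ with error at most $\Delta$.

For the $q$-quantile, return the least $z\in[b]$ with $\hat F_t(z)\ge q\hat n_t$, or $z=b$ if there is none. Then $F_t(z)\ge qn_t-E-\Delta$; in the second case this holds because $F_t(b)=n_t$. By the minimality of $z$, or trivially if $z=1$, we also have $F_t(z-1)\le qn_t+E+\Delta$. The rank error is therefore at most $E+\Delta$. \qed

\section{Omitted Proofs From Section~\ref{sec:lower}}\label{app:lower}

We repeatedly use group privacy. Replacing $w$ records by $\bot$ under add/remove adjacency, or by a fixed record under substitute adjacency, changes every probability by a factor of at most $e^{\eps w}$. We call either operation \emph{erasing} the records.

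\subsection{Proof of Proposition~\ref{prop:median}}

Assume $E<T/2-1$. Choose an integer $w\in(2E,2E+2]$ with the same parity as $T$. For $1<y<b$, let $X_y$ consist of $(T-w)/2$ copies of $1$, then $w$ copies of $y$, then $(T-w)/2$ copies of $b$. Every estimate other than $y$ has rank error at least $w/2>E$. So the mechanism outputs $y$ on $X_y$ with probability at least $1/2$. Erasing the middle $w$ records gives a stream that does not depend on $y$. Hence $(b-2)e^{-\eps w}/2\le1$, and the claim follows. \qed

\subsection{Proof of Proposition~\ref{prop:kraft}}

For each $y$ with $2E(y)<T$, let $X_y$ consist of $w_y=\lfloor2E(y)\rfloor+1$ copies of $y$, padded with $\bot$. If $y<y'$, the values of $F_T(y)$ on $X_y$ and $X_{y'}$ differ by $w_y>2E(y)$. So no output is accurate for two of these streams. On the all-$\bot$ stream, the output is accurate for $X_y$ with probability at least $e^{-\eps w_y}/2$. These probabilities sum to at most one. \qed

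\subsection{Proof of Lemma~\ref{lem:peel}}

Suppose that no set $A$ in any of the supports contains a thick set. We can then empty each such $A$ by repeating the following step. Choose a block $D$ and a fiber of $D$ that contains between $1$ and $2N-1$ of the remaining elements. Remove these elements and label them $D$. A fiber is chosen at most once. So for each $A$, every fiber of $D$ contains fewer than $2N$ elements labeled $D$.

Draw $Y$ uniformly and then $A\sim P_Y$. Condition on the fiber of $D$ that contains $Y$, which has $a^m$ elements, and let $\nu$ be its dominating distribution. Then
\[
\Pr[Y\in A\text{ and }Y\text{ is labeled }D\text{ in }A]\ \le\ \sum_A\frac{2N}{a^m}\cdot\frac{a^m}{8N^2}\,\nu(A)=\frac1{4N}.
\]
Summing over the $N$ blocks gives $\Pr[Y\in A]\le1/4$, a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:poly}}

For a set $U$ of coordinates and $\tau\in[a-1]^U$, define
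\[
\chi_{U,\tau}(Y)=\prod_{\sigma\in U}\mathbf 1[Y_\sigma>\tau_\sigma].
\]
The constant function and the $a-1$ threshold functions span all real functions on $[a]$. So the products $\chi_{U,\tau}$ span all real functions on $([a]^m)^N$, and hence on $\calA$.

Call $(U,\tau)$ \emph{split} if there are $Y^-,Y^+\in\calA$ with $Y^-_\sigma\le\tau_\sigma<Y^+_\sigma$ for all $\sigma\in U$. The pair with $U=\emptyset$ is split. If no suitable $Y^+$ exists, then $\chi_{U,\tau}$ vanishes on $\calA$. If no suitable $Y^-$ exists, then $\prod_{\sigma\in U}(1-\mathbf 1[Y_\sigma>\tau_\sigma])$ vanishes on $\calA$. Expanding this product expresses $\chi_{U,\tau}$, on $\calA$, as a linear combination of products over proper subsets of $U$. By induction on $|U|$, the functions indexed by split pairs span $\mathbb{R}^{\calA}$.

If $U$ misses a block $D$, then $\chi_{U,\tau}$ is constant on each fiber of $D$. Since $\calA$ is thick, it meets at most $|\calA|/(2N)$ of these fibers. Thus the functions for which $U$ misses some block span a space of dimension at most $N\cdot|\calA|/(2N)<|\calA|$. Some split pair therefore has a set $U$ that meets every block. \qed

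\subsection{Proof of Theorem~\ref{thm:lower}}

Choose integers $m\ge1$ and $Q\ge5$, depending only on $d$ and $\gamma$, so that
\begin{equation}\label{eq:mQ}
\Big(\frac{Q-4}{Q-2}\Big)^d\frac m{m+d}\ \ge\ 1-\frac\gamma2 .
\end{equation}

\paragraph{The datasets.}
There is one block for each triple $(p,s,e)$ consisting of
\begin{itemize}[leftmargin=2em]
\item a \emph{position} $p\in[Q]^d$,
\item a \emph{shape} $s\in\mathbb{Z}_{\ge0}^d$ with $\sum_js_j=m$, and
\item an \emph{orientation} $e\in\{+1,-1\}^d$.
\end{itemize}
The number $N$ of blocks depends only on $d$ and $\gamma$. Put
\[
a=\Big\lfloor\frac b{Nm}\Big\rfloor,\qquad n_0=\Big\lfloor\frac{m\ln a-\ln(8N^2)}{\eps}\Big\rfloor .
\]
For large enough $C$, we have $a\ge2$, $n_0\ge m$ and $Nn_0\le T$.

Each block occupies $n_0$ fixed places in the stream. All remaining places hold one fixed record. For each axis $j$ with $s_j\ge1$, partition the records of the block into $s_j$ \emph{slabs}, each of size at least $\lfloor n_0/s_j\rfloor$. Partitions for different axes may be chosen arbitrarily. Every block has $m$ slabs in total.

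On each axis $j$, assign disjoint \emph{windows} of $a$ consecutive integers in $[b]$. Each slab on that axis receives a window, and so does each block with $s_j=0$. At most $Nm$ windows are needed. Arrange them so that windows of blocks with smaller $p_j$ come first. Number the elements of a window $1,\dots,a$, in increasing order if its block has $e_j=+1$ and in decreasing order otherwise.

Given $Y\in([a]^m)^N$, with one entry $Y_\sigma$ for each slab $\sigma$, define a stream $X(Y)$ as follows. If $\sigma$ is a slab on axis $j$, all its records have as their $j$th coordinate the element numbered $Y_\sigma$ in the window of $\sigma$. In a block with $s_j=0$, all records have as their $j$th coordinate the element numbered $1$ in the block's window.

\paragraph{Two datasets with a common accurate output.}
Map an output of the mechanism to the set $A$ of all $Y$ for which it answers every query of $\calW$ on $X(Y)$ within $E$. Let $P_Y$ be the distribution of $A$ on input $X(Y)$. By assumption, $P_Y(Y\in A)\ge1/2$.

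Erasing the records of a block gives the same stream for all $Y$ in one fiber of that block. Since $e^{\eps n_0}\le a^m/(8N^2)$, group privacy gives the domination required by Lemma~\ref{lem:peel}. Lemmas~\ref{lem:peel} and~\ref{lem:poly} now provide $Y^-$, $Y^+$ and a set $U$ of slabs with three properties:
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item one output is within $E$ of the true answers on both $X(Y^-)$ and $X(Y^+)$;
\item $Y^-_\sigma<Y^+_\sigma$ for all $\sigma\in U$;
\item every block has a slab in $U$.
\end{enumerate}

\paragraph{Large slabs at each position.}
Fix a position $p$ and a side $(j,o)$. Among the blocks at $p$ that have $e_j=o$ and have a slab of $U$ on axis $j$, let $\mu_{j,o}(p)$ be the least value of $s_j$. Such blocks exist by (iii), applied to a block with $e_j=o$ and $s_j=m$. Put $\mu_j(p)=\max_o\mu_{j,o}(p)\in[m]$. We claim that
\begin{equation}\label{eq:mu}
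\sum_j\mu_j(p)<m+d .
\end{equation}
Otherwise there is a shape $s$ with $s_j\le\mu_j(p)-1$ for every $j$. Choose an orientation $e$ with $\mu_{j,e_j}(p)=\mu_j(p)$ for every $j$. By (iii), the block $(p,s,e)$ has a slab of $U$ on some axis $j$. Then $\mu_j(p)=\mu_{j,e_j}(p)\le s_j<\mu_j(p)$, which is impossible. This proves~\eqref{eq:mu}.

\paragraph{Choosing a pattern and a center.}
Let $\bar\mu_j$ be the average of $\mu_j(p)$ over the \emph{core} $\{3,\dots,Q-2\}^d$. By~\eqref{eq:mu}, $\sum_j\bar\mu_j\le m+d$. Apply~\eqref{eq:gamma} to the vector $\bar\mu$ normalized to sum to one. This gives a pattern $J\in\calW$ with
\[
\sum_{(j,o)\in J}\frac1{\bar\mu_j}\ \ge\ \frac{\Gamma(\calW)}{m+d}.
\]
Draw $q$ uniformly from $\{2,\dots,Q-1\}^d$. Let $q^{j,o}$ be $q$ with $o$ added to its $j$th coordinate. Each $q^{j,o}$ is uniform on a set of $(Q-2)^d$ positions that contains the core. By Jensen's inequality on the core,
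\[
\E\,\frac1{\mu_j(q^{j,o})}\ \ge\ \Big(\frac{Q-4}{Q-2}\Big)^d\frac1{\bar\mu_j}.
\]
Using~\eqref{eq:mQ}, we can therefore fix a center $q$ with
\begin{equation}\label{eq:center}
\sum_{(j,o)\in J}\frac1{\mu_j(q^{j,o})}\ \ge\ \Big(1-\frac\gamma2\Big)\frac{\Gamma(\calW)}m .
\end{equation}

\paragraph{The box.}
For each $(j,o)\in J$, choose a slab $\sigma_{j,o}\in U$ on axis $j$, in a block at position $q^{j,o}$ with $e_j=o$ and $s_j\le\mu_j(q^{j,o})$. It has at least $n_0/\mu_j(q^{j,o})-1$ records. These slabs lie at different positions, so they are disjoint.

Let $\tau=Y^-_{\sigma_{j,o}}$, which is less than $a$ by (ii). Let $y_{j,o}$ be the smaller of the two elements numbered $\tau$ and $\tau+1$ in the window of $\sigma_{j,o}$. Let $R$ be the box with pattern $J$ and these thresholds.

By the numbering of the window, the records of $\sigma_{j,o}$ satisfy the constraint of side $(j,o)$ in $X(Y^-)$ and violate it in $X(Y^+)$. Every other record is fixed or has its $j$th coordinate in a different window. So whether it satisfies this constraint does not depend on $Y$.

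The records of $\sigma_{j,o}$ also satisfy the constraint of every other side $(i,o')\in J$, for every $Y$. Indeed, that threshold lies in a window of a block whose $i$th position coordinate is $q_i+o'$. The block of $\sigma_{j,o}$ has $i$th position coordinate $q_i$ if $i\ne j$, and $q_i-o'$ if $i=j$. In both cases its windows lie on the permitted side of the threshold.

It follows that the counts of $R$ on $X(Y^-)$ and $X(Y^+)$ differ by exactly $\sum_{(j,o)\in J}|\sigma_{j,o}|$. By (i) and~\eqref{eq:center},
\[
2E\ \ge\ \Big(1-\frac\gamma2\Big)\Gamma(\calW)\,\frac{n_0}m-2d .
\]
Since $\eps\le1$, we have $n_0/m\ge(\ln b-O_{d,\gamma}(1))/\eps$. Also $\Gamma(\calW)\ge1$. For large enough $C$, the right-hand side is therefore at least $(1-\gamma)\Gamma(\calW)\ln(b)/\eps$. \qed

\end{document}
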